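\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mbf}{\boldsymbol}
\newcommand{\eps}{\epsilon}
\newcommand{\proofpart}[2]{\par\medskip\noindent\emph{Part #1: #2}\par\nobreak\smallskip}

\begin{document}
\title[Long Monotone Chains]{Long Monotone Chains of Fourier Coefficients of Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give unconditional, quantitative results on signed orderings of the Fourier coefficients of real cusp forms for $\Gamma_0(N)$. The forms need not be Hecke eigenforms, and the number of coefficients compared may grow.

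For the Ramanujan function, the chain
$$0<\tau(n+a_1)<\cdots<\tau(n+a_k)$$
has a solution in $[x,2x]$ for $k$ as large as $c\log_2x/\log_4x$, provided the shifts are small and $\tau(a_j)\neq0$. For fixed shifts, the solutions have positive lower density and meet every interval $[x,x+x^{1-\delta}]$ with $x$ large. For newforms, the first solution is bounded by a power of the conductor. For absolute values we obtain chains of length $(\log x)^{1/4-o(1)}$. Klurman and Mangerel treated signed chains of length at most three, and longer chains of fixed length under Elliott's conjecture.

The proofs combine: i) the arithmetic Kakeya sets of Green and Ruzsa; ii) the Hecke relation at the square of a prime; and iii) Thorner's effective Sato--Tate theorems.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Erd\H{o}s \cite{Erd}, a positive multiplicative function is monotone only if it is a power of $n$. For other multiplicative functions one may ask how long monotonicity can last, and how often. For Euler's function, Pollack, Pomerance and Trevi\~no \cite{PPT} found that the longest monotone run below $x$ has length asymptotic to $\log_3x/\log_6x$, where $\log_r$ is the $r$-fold logarithm. For coefficients of cusp forms the signs are a further obstacle, and even the existence of runs of a given length is a problem.

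\begin{conj}[see {\cite[Conjecture 1.2]{KM}}]\label{conj}
If $a_1,\ldots,a_k$ are distinct positive integers with $\tau(a_j)\neq0$, then for infinitely many $n$ the numbers $\tau(n+a_1),\ldots,\tau(n+a_k)$ are non-zero and strictly increasing.
\end{conj}

Klurman and Mangerel \cite{KM} proved this for $k\leq3$, with relative upper density at least $1/k!$. They used the correlation estimates of Tao \cite{Tao} and Tao and Ter\"av\"ainen \cite{TT}; the case $k=2$ is also accessible through work of Matom\"aki and Radziwi\l\l\ \cite{MR}. For each fixed $k$ they obtained the relative density $1/k!$ under Elliott's conjecture. A recent preprint \cite{OAI} proves the binary case of that conjecture with ordinary averages; see \cite{Lic} for the status of higher correlations.

We prove Conjecture \ref{conj} in a quantitative form, without estimating any correlations. Our main concern is with three questions on which Elliott's conjecture, being qualitative, is silent: how long the chains below $x$ can be, how soon the first one appears, and whether they appear in every short interval.

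\subsubsection{\bf Signed orderings of cusp forms.}
We first state our result for $\tau$.

\begin{cor}\label{cor:tau}
Let $a_1,\ldots,a_k$ be distinct positive integers with $\tau(a_j)\neq0$, and let
$$\mc S:=\{n\in\mb N:0<\tau(n+a_1)<\cdots<\tau(n+a_k)\}.$$
\begin{enumerate}[label=\alph*)]
\item There is an absolute $c>0$ such that $\mc S$ meets $[x,2x]$ whenever $x\geq 1/c$, $\max a_j\leq(\log_2x)^2$ and $k\leq c\log_2x/\log_4x$.
\item For fixed $a_1,\ldots,a_k$, the set $\mc S$ has positive lower density, and there is $\delta>0$ such that it meets $[x,x+x^{1-\delta}]$ for all large $x$.
\end{enumerate}
\end{cor}

\begin{rem}
If $\tau(a)=0$, then $\tau$ vanishes on the class $a$ modulo $a^2$, so its strictly monotone runs have bounded length. Lehmer's conjecture is therefore equivalent to the assertion that, for all large $x$, there is an increasing run of $\gg\log_2x/\log_4x$ consecutive values of $\tau$ below $x$.
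\end{rem}

The general statements do not require multiplicativity. Throughout, $F_1,\ldots,F_k$ are cusp forms of even weight $m\geq2$ for $\Gamma_0(N)$, not necessarily distinct, with real Fourier coefficients $b_j(n)$. We put
$$\lambda_j(n):=b_j(n)n^{-(m-1)/2},\qquad q:=mN.$$
Each $F_j$ is uniquely a linear combination of forms $f(dz)$, where $f$ is a normalized newform of level $N_f$ and $dN_f\mid N$. Deleting the terms in which $f$ has complex multiplication (CM) leaves a form whose normalized coefficients we call $\lambda_j^\circ(n)$. For squarefree $N$ nothing is deleted.

\begin{defn}
A tuple $\mbf a=(a_1,\ldots,a_k)$ of distinct positive integers is \emph{regular} if $\lambda_j^\circ(a_j)\neq0$ for all $j$. It has \emph{height at most} $H$, where $H\geq16$, if $a_j\leq H$ and $|\lambda_j^\circ(a_j)|\geq e^{-H}$ for all $j$.
\end{defn}

For $\mbf\eps\in\{-1,+1\}^k$ let
$$\mc S_{\mbf a}(\mbf\eps):=\{n\in\mb N:0<\eps_1b_1(n+a_1)<\cdots<\eps_kb_k(n+a_k)\}.$$
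The pairs $(F_j,a_j)$ may be listed in any order. These sets therefore prescribe an arbitrary sign pattern together with an arbitrary ordering of the absolute values.

\begin{thm}\label{thm:main}
Let $\mbf a$ be regular of height at most $H$, and put
$$S:=\exp\big(C(k+\log H)\log\log H\big).$$
Then for every $\mbf\eps$ and every $x\geq q^S$, the set $\mc S_{\mbf a}(\mbf\eps)$ meets $[x,x+x^{1-1/S}]$. Here $C$ depends only on $N$ and the set $\{F_1,\ldots,F_k\}$. If the $F_j$ are newforms, then $C$ is absolute.
\end{thm}

\begin{rem}
For newforms and bounded $H$, every sign pattern and every ordering thus occurs below a fixed power of $mN$. Bounds of this shape are familiar for the first negative Hecke eigenvalue; see Kowalski, Lau, Soundararajan and Wu \cite{KLSW}.
\end{rem}

For fixed $k$ we determine exactly when the chains have positive lower density.

\begin{thm}\label{thm:density}
Let $a_1,\ldots,a_k$ be distinct non-negative integers. The following are equivalent:
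\begin{enumerate}[label=(\roman*)]
\item the set of $n$ with $b_1(n+a_1)\cdots b_k(n+a_k)\neq0$ has positive upper density;
\item some translate of $\mbf a$ is regular;
\item $\mc S_{\mbf a}(\mbf\eps)$ has positive lower density for every $\mbf\eps$.
\end{enumerate}
\end{thm}

\subsubsection{\bf Unsigned orderings of cusp forms.}
For fixed $k$ and newforms of squarefree level, Bilu, Deshouillers, Gun and Luca \cite{BDGL} showed that every ordering of the absolute values occurs infinitely often, subject to a non-vanishing condition. Its relative density was found to be $1/k!$ in \cite{KM}. We can take $k$ to be a power of $\log x$.

\begin{thm}\label{thm:unsigned}
Let $x$ be large in terms of $N$ and the set $\{F_1,\ldots,F_k\}$. Let $\mbf a$ be regular of height at most $(\log x)^{1/4}(\log_2x)^{-3}$. Then there is $n\in[x,2x]$ with
$$0<|b_1(n+a_1)|<\cdots<|b_k(n+a_k)|.$$
\end{thm}

\begin{rem}
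We do not prove that signed chains have relative density $1/k!$, and for $k\leq3$ our lower density does not recover the constant for the upper density in \cite{KM}. Nor do we reach the length $\log x/\log_2x$ that a random model suggests. The factor $\log_4x$ in Corollary \ref{cor:tau} comes from the factor $\log\log H$ in Lemma \ref{lem:kakeya}. The arithmetic Kakeya conjecture predicts that the latter cannot be replaced by a constant.
\end{rem}

\subsection{Main technical proposition.}
Write $\alpha\approx_\eta\beta$ if $e^{-\eta}\leq\alpha/\beta\leq e^\eta$. In particular, $\alpha$ and $\beta$ then have the same sign. Theorem \ref{thm:main} is a consequence of the following approximation result, in which $C_0$ is a large constant with the same dependence as $C$.

\begin{prop}\label{prop:approx}
Let $\mbf a$ be regular of height at most $H$. Let $T\geq3$ be an integer and let $0<\eta\leq(\log T)^3$, with
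\begin{equation}\label{eq:T}
\log T\geq C_0\Big(k\log\Big(2+\frac{(\log T)^3}{\eta}\Big)+\log H\Big)\log\log H.
\end{equation}
Let $y_1,\ldots,y_k$ be real numbers with $e^{-T}\leq|y_j|\leq e^T$. Then for every $x\geq q^{T^{20}}$ there is $n\in[x,x+x^{1-T^{-11}}]$ such that $\lambda_j(n+a_j)\approx_\eta y_j$ for all $j$.
\end{prop}

For example, fix the forms, the shifts and non-zero $y_j$. Take $T\asymp(\log x)^{1/20}$ and let $\eta$ be a small negative power of $T$. We obtain $c>0$ and $n\in[x,2x]$ with $\lambda_j(n+a_j)=y_j+O((\log x)^{-c})$ for all $j$.

\subsection{Organization of the paper and proof strategy}
Suppose that we only want the signs of $\tau(n+a_j)$. We build many candidates $n_w$ and multipliers $d_w$ such that the products $d_w(n_w+a_j)$ take few distinct values. The signs of $\tau$ at these values are unknown. Once they are given, they determine the signs at every candidate, and we can choose how they do so. Indeed, making a prime $p$ with $\tau(p^2)<0$ divide both $d_w$ and $n_w+a_j$ exactly once reverses the relation between the two signs. Each candidate can therefore be made to guess $k$ of the unknown signs. There are far more candidates than unknowns, so the guesses can be chosen in such a way that some candidate is always right.

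Several ideas here come from earlier work. Preparing many linear forms, so that one candidate succeeds whatever the sieve produces, goes back to Heath-Brown's work \cite{HB} on $d(n)=d(n+1)$; see also Schlage-Puchta \cite{SP}. Both treat pairs and exploit a failure of complete multiplicativity or additivity. Our system of progressions, and its realization by the Chinese remainder theorem, are adapted from Green and Ruzsa \cite[Sections 4 and 5]{GR}. The guesses are chosen as in the random construction of unsatisfiable formulas; see Scheder \cite{Sch}. Fixing some prime factors and controlling the others by a sieve and the Sato--Tate theorem is the method of \cite{BDGL}.

Section \ref{sec:aux} reduces general cusp forms to newforms. Section \ref{sec:sieve} contains a sieve estimate that is uniform in the number of linear forms. We prove Proposition \ref{prop:approx} in Section \ref{sec:main}. Section \ref{sec:mom} supplies the central limit theorem needed for positive density, and the theorems are deduced in Section \ref{sec:deduc}.

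In Sections \ref{sec:aux}--\ref{sec:main}, $\mbf a$ is regular of height at most $H$. Constants there, and the meaning of ``large'', depend at most on $N$ and the set $\{F_1,\ldots,F_k\}$. They are absolute if the $F_j$ are newforms.

\section{Integers with prescribed Hecke eigenvalues}\label{sec:aux}

From now on a newform has weight $m$, trivial nebentypus and level dividing $N$. Its normalized coefficients $\lambda_f$ are real and multiplicative. They satisfy $|\lambda_f(p^\nu)|\leq\nu+1$ by \cite{Del}, and $\lambda_f(p^2)=\lambda_f(p)^2-1$ for $p\nmid N$. Let $\mu_{ST}$ be the measure $\frac1\pi\sqrt{1-t^2/4}\,dt$ on $[-2,2]$, and let $\pi_f(y;J)$ count the primes $p\leq y$ with $p\nmid N_f$ and $\lambda_f(p)\in J$. The next theorem rests on the work of Newton and Thorne \cite{NT}.

\begin{thm}[Thorner {\cite[Theorems 1.1 and 1.2]{Tho}}]\label{thm:ST}
Let $f$ be a non-CM newform and $J\subseteq[-2,2]$ a closed interval with $\mu:=\mu_{ST}(J)>0$. The following hold, with absolute constants.
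\begin{enumerate}[label=\alph*)]
\item $\pi_f(y;J)=\mu\pi(y)+O\big(\pi(y)\log(q\log y)/\sqrt{\log y}\big)$ for $y\geq3$.
\item $\pi_f(y;J)\asymp\mu\pi(y)$ for $y\geq(q/\mu)^{c\mu^{-2}\log(e/\mu)}$.
\item If $f'$ is a non-CM newform that is not a twist of $f$, then the pairs $(\lambda_f(p),\lambda_{f'}(p))$ are equidistributed for $\mu_{ST}\times\mu_{ST}$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:decomp}
A CM newform $f$ has $\lambda_f(p)=0$ for all primes $p\equiv-1\pmod{8N}$. Moreover, for each $j$ there are a non-CM newform $f_j$ and a set $\mc E_j$ of $O(1)$ other newforms such that
\begin{equation}\label{eq:decomp}
\lambda_j(a_ju)=c_j\lambda_{f_j}(u)+\sum_{f\in\mc E_j}c_{j,f}\lambda_f(u)\quad\text{for }u\equiv1\pmod{8Na_j}.
\end{equation}
The coefficients are real, with $e^{-H}\ll|c_j|\ll H$ and $c_{j,f}\ll H$. No two non-CM forms in $\mc E_j\cup\{f_j\}$ are twists of each other. If $F_j$ is a newform, then $\mc E_j$ is empty.
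\end{lem}

\begin{proof}
Suppose that a newform $f'$ is the twist of a newform $f$ by a primitive character $\chi$. Both have trivial nebentypus and are unramified outside $N$. Hence $\chi$ is real and unramified outside $N$, so its conductor divides $8N$. A CM form is its own twist by an odd character, which gives the first claim. We also see that twists have the same coefficient at every $u\equiv1\pmod{8N}$.

Expanding $F_j$ in the forms $f(dz)$ expresses $\lambda_j(a_ju)$, for $(u,Na_j)=1$, as a combination of the $\lambda_f(u)$ with real coefficients $O(H)$. For $u\equiv1\pmod{8Na_j}$ we merge the terms in each non-CM twist class. Taking $u=1$ shows that the non-CM coefficients sum to $\lambda_j^\circ(a_j)$. Let $c_j$ be one of these of greatest absolute value.
\end{proof}

The next lemma lets us set the size of the first term in \eqref{eq:decomp} and suppress the others.

\begin{lem}\label{lem:adjust}
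There is a constant $C_1$ with the following property. Let $A\geq1$, $|\xi|\leq A$ and $y\geq(qA)^{C_1}$, and declare at most $y$ primes forbidden. For each $j$ there is a squarefree $g$ with $O(A)$ prime factors, all in $(y,y^2]$ and none forbidden, such that
$$\big|\log|\lambda_{f_j}(g)|-\xi\big|\leq1,\qquad|\lambda_f(g)|\leq e^{-A}\quad(f\in\mc E_j).$$
Furthermore, $\lambda_f(g)=0$ for every CM form $f\in\mc E_j$.
\end{lem}

\begin{proof}
Call a prime available if it lies in $(y,y^2]$ and is not forbidden. At most $2y$ primes up to $y^2$ are unavailable. If $\mc E_j$ is empty, put $g_0=1$ and $h=0$.

Otherwise, Theorem \ref{thm:ST} a) and the prime number theorem in progressions give an available $p_0\equiv-1\pmod{8N}$ with $|\lambda_{f_j}(p_0)|\gg1$. Let $\mc P$ consist of the other available primes with $1\leq\lambda_{f_j}(p)\leq e^{1/100}$. Since $\int|t|\,d\mu_{ST}=8/(3\pi)<e^{-1/10}$, Theorem \ref{thm:ST} c) shows that $|\lambda_f|$ has mean at most $e^{-1/10}$ on $\mc P$ for each non-CM $f\in\mc E_j$. Let $h:=\lceil60A\rceil+h_0$, with $h_0$ a large constant. By Maclaurin's inequality, $|\lambda_f|$ has mean at most $e^{-h/10}$ over products of $h$ distinct primes of $\mc P$. Summing over $f$, we find one such product at which all these $|\lambda_f|$ are $O(e^{-h/10})$. Let $g_0$ be this product times $p_0$.

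In both cases $|\log|\lambda_{f_j}(g_0)||\leq h/100+O(1)$. Now multiply by new available primes with $\lambda_{f_j}(p)$ in $[1/2,2/3]$ or $[3/2,7/4]$, which Theorem \ref{thm:ST} b) provides. Each moves the logarithm by between $1/3$ and $1$, in a direction of our choice. After at most $3(A+h/100)+O(1)$ steps it is within $1$ of $\xi$. Each step multiplies $|\lambda_f|$ by at most $2$. Thus $|\lambda_f(g)|\ll e^{3A-7h/100}$ for non-CM $f\in\mc E_j$, which suffices if $h_0$ is large. The factor $p_0$ makes the CM coefficients vanish.
\end{proof}

\section{Sieve Estimates for Many Linear Forms}\label{sec:sieve}

Let $T$ be a large integer, and put
$$\ell:=\log T,\qquad B:=\ell^3,\qquad P:=q^{T^2\ell^9}.$$
We assume that there are at most $\ell$ distinct forms among the $f_j$. By Theorem \ref{thm:ST} b),
\begin{equation}\label{eq:ST}
\pi_{f_j}(y;J)\asymp|J|\pi(y)\quad\text{if }J\subseteq[-1,1],\ |J|\geq\frac1{T\ell^3}\text{ and }y\geq P.
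\end{equation}
Call $p$ \emph{good} if $p\nmid N$ and $|\lambda_{f_j}(p)|\geq1/(T\ell^3)$ for all $j$, and \emph{bad} otherwise. A good prime has $|\log|\lambda_{f_j}(p)||\leq2\ell$. By \eqref{eq:ST},
\begin{equation}\label{eq:bad}
|\{p\leq y:p\text{ is bad}\}|\ll\frac{\pi(y)}{T\ell^2}\qquad(y\geq P).
\end{equation}

A system of integer linear forms is \emph{admissible} if its product has no fixed prime divisor. We shall use the following criterion. Suppose that $T!\mid Q$, that there are at most $T$ forms, that their leading coefficients divide $Q$, and that their values are coprime to $Q$. Then the system is admissible, since a prime $p\nmid Q$ exceeds $T$ and each form has one root modulo $p$.

\begin{prop}\label{prop:sieve}
Let $z:=X^{1/(T\ell)^2}\geq P$. Let $(L_v)_v$ be an admissible system of at most $T$ linear forms with leading coefficients in $[1,z)$. Suppose that $1\leq L_v(s)\leq Xz$ for $1\leq s\leq X$. Then there is $1\leq s\leq X$ such that every $L_v(s)$ is squarefree, has at most $41\ell$ prime factors, and satisfies
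$$e^{-B}\leq|\lambda_{f_j}(L_v(s))|\leq e^B\qquad(1\leq j\leq k).$$
\end{prop}

\begin{proof}
Let $\rho(d)$ be the number of roots of $\prod_vL_v$ modulo $d$, so that $\rho(p)\leq\min(T,p-1)$. Treating $p\leq2T$ and $p>2T$ separately gives
$$\prod_{z'\leq p<z}\Big(1-\frac{\rho(p)}p\Big)^{-1}\leq K\Big(\frac{\log z}{\log z'}\Big)^T\quad(2\leq z'<z),\qquad K=e^{O(T)}.$$
In particular $\mc V:=\prod_{p<z}(1-\rho(p)/p)\geq z^{-T}$. Under the displayed condition, the fundamental lemma \cite[Section 6.5]{FI} with level $z^\sigma$, $\sigma\geq9T+1$, gives the expected size of the sifted set with relative error at most $e^{9T-\sigma}K^{10}$, plus the sum of the absolute remainders up to $z^\sigma$.

Take the level $\Lambda:=z^{T\ell}=X^{1/(T\ell)}$, and put $Y:=X/\Lambda^3$. Let $r\leq Y$ have no prime factor below $z$. The condition $r\mid L_v(s)$ defines one class modulo $r$. When we sift this class, the remainder modulo $d$ is at most $\rho(d)\leq d$. So the number of $s\leq X$ in the class for which no form has a prime factor below $z$ is
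$$\frac{X\mc V}r\big(1+O(e^{-T})\big)+O(\Lambda^2)=\frac{X\mc V}r\big(1+O(e^{-T})\big).$$
Choose $s$ uniformly from the sifted set with $r=1$. Then
\begin{equation}\label{eq:prob}
\mb P(r\mid L_v(s))=\big(1+O(e^{-T})\big)/r.
\end{equation}
We fix $v$ and bound the probability that $L_v(s)$ is unsuitable.

First consider the non-negative quantity
$$\log L_v(s)-\sum_{p\mid L_v(s),\ p\leq Y}\log p.$$
By \eqref{eq:prob} and Mertens' theorem, its mean is $O((\log X)/(T\ell))$. It exceeds $\frac13\log X$ if $L_v(s)$ is divisible by a prime above $Y$, or by the square of a prime above $\sqrt Y$. These events therefore have probability $O(1/(T\ell))$. The squares of smaller primes contribute $O(1/z)$.

Next, \eqref{eq:bad}, \eqref{eq:prob} and partial summation show that a bad prime in $[z,Y]$ divides $L_v(s)$ with probability
$$\ll\frac1{T\ell^2}\log\Big(\frac{\log X}{\log z}\Big)\ll\frac1{T\ell}.$$

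Finally, let $h:=\lceil20\ell\rceil$. If $L_v(s)$ has at least $2h$ distinct prime factors, then the product of the smallest $h$ is at most $\sqrt{Xz}\leq Y$. Since $\sum_{z\leq p\leq Y}1/p\leq3\ell$, this has probability $\ll(3\ell)^h/h!\ll T^{-2}$.

Summed over $v$, these probabilities are $O(1/\ell)$. Hence for some $s$ every $L_v(s)$ is a product of at most $41\ell$ distinct good primes. As $82\ell^2\leq B$, the result follows.
\end{proof}

\section{Construction of Linear Forms and Proof of Proposition \ref{prop:approx}}\label{sec:main}

The following construction is that of \cite[Section 5]{GR}. We include the proof in order to record its uniformity.

\begin{lem}\label{lem:kakeya}
Let $R\geq2$. There are an integer $Z$ with $\log Z\ll\log(RH)\log\log H$ and a map $\phi$ from $\{0,\ldots,Z-1\}$ to itself such that, for each integer $1\leq a\leq H$, the expression $\phi(w)+aw$ takes at most $Z/R$ values.
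\end{lem}

\begin{proof}
Let $G$ be the product of the first $\lceil6\log H\rceil$ odd primes, so that $\log G\ll\log H\log\log H$. For $0\leq w<G$ let $\phi_0(w)$ be the least non-negative residue of $w^2$ modulo $G$. The polynomial $w^2+aw$ takes $(p+1)/2\leq2p/3$ values modulo an odd prime $p$. Since $0\leq\phi_0(w)+aw<(a+1)G$, this expression takes at most $(H+1)(2/3)^{6\log H}G\leq G/H$ values.

Let $h:=\lceil\log R/\log H\rceil$ and $Z:=G^h$. Define $\phi$ by applying $\phi_0$ to each of the $h$ digits in base $G$. Then $\phi(w)+aw$ takes at most $(G/H)^h\leq Z/R$ values.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
We keep the notation of Section \ref{sec:sieve}. As $C_0$ is large, \eqref{eq:T} implies that $T$ is large, $k\leq\ell$, $H\leq T^{1/2}$ and $\eta\geq T^{-1/2}$. Put
$$W:=8N(T!)^2,\qquad X_1:=x^{T^{-10}}\geq q^{T^{10}}.$$

\proofpart{1}{Choosing the guesses}
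Let
$$\Gamma:=\{\pm e^{i\eta/3}:i\in\mb Z,\ |i|\eta/3\leq B+1\}.$$
Apply Lemma \ref{lem:kakeya} with $R:=|\Gamma|^{2k}$. Since $\log|\Gamma|\ll\log(2+B/\eta)$, condition \eqref{eq:T} gives $(H+1)Z\leq T$. For $0\leq w<Z$ and $1\leq j\leq k$ put
$$v_j(w):=(j,\phi(w)+a_jw).$$
Let $V$ be the set of these pairs, so that $|V|\leq kZ/R\leq T$. Whenever $v$ and $j$ occur together below, $j$ is the first coordinate of $v$.

We claim that there are $\gamma_j(w)\in\Gamma$ with the following property:
\begin{equation}\label{eq:guess}
\begin{gathered}
\text{for every map }\psi:V\to\Gamma\text{ there is a }w\text{ such that}\\
\psi(v_j(w))=\gamma_j(w)\text{ for all }1\leq j\leq k.
\end{gathered}
\end{equation}
Choose the $\gamma_j(w)$ independently and uniformly. A given $\psi$ has no such $w$ with probability $(1-|\Gamma|^{-k})^Z$. Since $k\log|\Gamma|<|\Gamma|^k$, the probability that \eqref{eq:guess} fails is at most
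$$|\Gamma|^{|V|}\exp(-Z|\Gamma|^{-k})\leq\exp\Big(\frac{Z(k\log|\Gamma|-|\Gamma|^k)}{|\Gamma|^{2k}}\Big)<1.$$

\proofpart{2}{Primes that encode the guesses}
For squarefree $r$ coprime to $N$ define, whenever the denominators are non-zero,
$$\kappa_j(r):=\prod_{p\mid r}\frac{\lambda_{f_j}(p)^2}{\lambda_{f_j}(p^2)}=\prod_{p\mid r}\frac{\lambda_{f_j}(p)^2}{\lambda_{f_j}(p)^2-1}.$$
The function $t^2/(t^2-1)$ equals $-1$ at $t=1/\sqrt2$ and has non-zero derivative there. By \eqref{eq:ST} and \eqref{eq:bad}, for each $j$ and each sign there are $\gg\pi(P)/T$ good primes $p\leq P$ with
$$\kappa_j(p)<0,\qquad1/T\leq\pm\log|\kappa_j(p)|\leq2/T.$$
The vectors $(\log|\lambda_{f_i}(p)|)_{i\leq k}$ lie in a union of at most $e^{4\ell^2}$ cubes of side $T^{-3}$. So we can select a set $\mc P_j^\pm$ of at least $\sqrt P$ such primes, none dividing $W$, whose vectors lie in one cube.

Choose pairwise coprime squarefree integers $\Pi_{w,j}$, each a product of $T^2$ primes from $\mc P_j^+$ and $T^2$ primes from $\mc P_j^-$. Put $\Pi_w:=\prod_j\Pi_{w,j}$ and $\Theta_j:=\lambda_{f_j}(\Pi_0)$. Each $\Pi_w$ has at most $T^3$ prime factors, and therefore
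\begin{equation}\label{eq:Pi}
|\lambda_{f_j}(\Pi_w)|\approx_1|\Theta_j|,\qquad\big|\log|\Theta_j|\big|\leq2\ell T^3.
\end{equation}

For every real $\xi$ with $e^{-3B}\leq|\xi|\leq e^{3B}$, some divisor $r$ of $\Pi_{w,j}$ satisfies
\begin{equation}\label{eq:encode}
\kappa_j(r)\approx_{\eta/3}\xi.
\end{equation}
To find it, take prime factors from $\mc P_j^+$ if $|\xi|\geq1$, and from $\mc P_j^-$ otherwise, until $|\log|\kappa_j(r)||$ first reaches $|\log|\xi||$. Take one more if the sign is wrong. This uses at most $3BT+2\leq T^2$ primes, and the logarithmic error is at most $4/T\leq\eta/3$.

\proofpart{3}{Choosing the multipliers}
Put $Q_1:=W\prod_w\Pi_w^2\leq q^{3T^7}$. Choose $D_0\in[X_1,X_1+Q_1)$ with
$$D_0\equiv1\pmod W,\qquad D_0+Ww\equiv\Pi_w\pmod{\Pi_w^2}\quad(0\leq w<Z).$$
For $D=D_0+Q_1s$ put $d_w:=D+Ww$. These numbers are coprime to $W$. They are also pairwise coprime, since every prime factor of $W(w-w')$ divides $W$ when $w\neq w'$. The linear forms $d_w/\Pi_w$ in the variable $s$ thus take values coprime to $Q_1$, and are admissible. Their values for $s\leq X_1$ are at most $4Q_1X_1$, and $X_1^{1/(T\ell)^2}>\max(4Q_1,P)$.

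Apply Proposition \ref{prop:sieve} with $X=X_1$, and fix the resulting $D$. Then $X_1\leq d_w\leq X_1^2$, and each $d_w$ is squarefree with at most $2T^3$ prime factors. By \eqref{eq:Pi},
$$|\lambda_{f_j}(d_w)|\approx_{B+1}|\Theta_j|.$$
Hence \eqref{eq:encode} provides divisors $r_{w,j}$ of $\Pi_{w,j}$ with
\begin{equation}\label{eq:label}
\kappa_j(r_{w,j})=e^{\theta_{w,j}}\frac{\lambda_{f_j}(d_w)}{\Theta_j\gamma_j(w)},\qquad|\theta_{w,j}|\leq\eta/3.
\end{equation}

For $v\in V$ we set
$$M_v:=g_v\prod_{w:\,v_j(w)=v}d_wr_{w,j},\qquad\beta_v:=\frac{c_j\lambda_{f_j}(M_v)}{\Theta_jy_j}.$$
Here the $g_v$ are pairwise coprime integers from Lemma \ref{lem:adjust}, with $A=T^5$ and $y=X_1^3$, chosen so that
\begin{equation}\label{eq:beta}
e^{-1}\leq|\beta_v|\leq e.
\end{equation}
The lemma applies because
$$\lambda_{f_j}(d_wr_{w,j})=\lambda_{f_j}(d_w)\lambda_{f_j}(r_{w,j})/\kappa_j(r_{w,j})$$
has absolute value $\exp(O(\ell T^3))$, so that the required value of $\log|\lambda_{f_j}(g_v)|$ is $O(\ell T^4)$. The prime factors of $g_v$ exceed $W$ and all the $d_w$.

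\proofpart{4}{The linear forms}
For $v=(j,i)\in V$ let $U_v(t):=t+a_jD+Wi$. These shifts of $t$ are distinct, because $D\equiv1\pmod W$, and they differ by less than $X_1^3$. We impose three conditions on $t$.
\begin{enumerate}[label=(\alph*)]
\item $W\mid t$.
\item For each $w$, the number $n_w:=(t+W\phi(w))/d_w$ is an integer. It satisfies $n_w\equiv p-a_j\pmod{p^2}$ if $p\mid r_{w,j}$, and $n_w\equiv0\pmod{p^2}$ for all other primes $p\mid d_w$.
\item $U_v(t)\equiv g_v\pmod{g_v^2}$ for each $v$.
\end{enumerate}
By the Chinese remainder theorem they define one class modulo
$$Q:=W\prod_wd_w^3\prod_vg_v^2\leq X_1^{O(T^6)}.$$
Write it as $t=t_0+Qs$, where $0\leq t_0-x(D+WT)<Q$. By construction,
\begin{equation}\label{eq:U}
U_{v_j(w)}(t)=d_w(n_w+a_j).
\end{equation}

We claim that $U_v(t)=a_jM_vL_v(s)$, where $L_v(s)$ is an integer coprime to $Q$. There are three kinds of prime factors of $Q$ to check.
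\begin{itemize}
\item If $p\mid W$, then $p\mid W/a_j$, while $U_v(t)/a_j\equiv1\pmod{W/a_j}$.
\item If $p\mid d_w$, then $p>H$. By (b) and \eqref{eq:U}, the exponent of $p$ in $U_{v_j(w)}(t)$ is $2$ if $p\mid r_{w,j}$, and $1$ otherwise. Every other $U_v(t)$ with the same $j$ differs from this one by $Wi$ with $0<|i|\leq T$, so it is not divisible by $p$.
\item If $p\mid g_v$, then $p$ divides $U_v(t)$ exactly once. It divides no other $U_{v'}(t)$, since $p>X_1^3$.
\end{itemize}
This proves the claim. As $a_jM_v\mid Q$, the $L_v$ are an admissible system of pairwise non-proportional linear forms with positive coefficients.

Let $v=v_j(w)$. By (a) we have $W\mid n_w$, and hence
\begin{equation}\label{eq:u}
u_{w,j}:=\frac{n_w+a_j}{a_j}=\frac{M_v}{d_w}L_v(s)\equiv1\pmod{8Na_j}.
\end{equation}
Thus \eqref{eq:decomp} applies to $\lambda_j(n_w+a_j)$. Dividing $M_v$ by $d_w$ lowers the exponent of each $p\mid r_{w,j}$ from $2$ to $1$, and that of every other $p\mid d_w$ from $1$ to $0$. Consequently
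$$\lambda_{f_j}(M_v/d_w)=\lambda_{f_j}(M_v)\kappa_j(r_{w,j})/\lambda_{f_j}(d_w).$$
With \eqref{eq:label}, this shows that for every $s\geq1$ the first term of \eqref{eq:decomp} is
\begin{equation}\label{eq:key}
c_j\lambda_{f_j}(u_{w,j})=e^{\theta_{w,j}}y_j\,\frac{\beta_v\lambda_{f_j}(L_v(s))}{\gamma_j(w)}.
\end{equation}
The numerator on the right depends on $w$ only through $v$.

\proofpart{5}{Conclusion}
Put $X:=x/Q$. For $1\leq s\leq X$ and every $w$ we have
$$x\leq n_w\leq x+\frac{xWT+Q+x+WT}{D}\leq x+xX_1^{-1/2}\leq x+x^{1-T^{-11}}.$$
By \eqref{eq:U}, $L_v(s)\leq XQX_1^3$. Moreover
$$P\leq QX_1^3\leq x^{T^{-3}}<X^{1/(T\ell)^2}.$$
We may therefore choose $s$ by Proposition \ref{prop:sieve}. By \eqref{eq:beta}, each $\beta_v\lambda_{f_j}(L_v(s))$ has absolute value in $[e^{-B-1},e^{B+1}]$. So there is $\psi(v)\in\Gamma$ with $\beta_v\lambda_{f_j}(L_v(s))\approx_{\eta/3}\psi(v)$. For the $w$ provided by \eqref{eq:guess}, identity \eqref{eq:key} gives
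$$c_j\lambda_{f_j}(u_{w,j})\approx_{2\eta/3}y_j\qquad(1\leq j\leq k).$$

It remains to bound the other terms of \eqref{eq:decomp}. With $v=v_j(w)$, the integer $u_{w,j}/g_v$ is cubefree, coprime to $g_v$, and has at most $3T^4$ distinct prime factors. By Lemma \ref{lem:adjust}, those terms contribute $O(H3^{3T^4}e^{-T^5})$. Since $|y_j|\geq e^{-T}$ and $T^{-1/2}\leq\eta\leq B$, they change the first term by a factor in $[e^{-\eta/3},e^{\eta/3}]$. The integer $n=n_w$ has the required properties.
\end{proof}

\section{Moment Computation}\label{sec:mom}

To obtain positive density we need to order the absolute values at typical integers. The following variant of the central limit theorems in \cite{LRS} and \cite{KM} allows linear forms, with several newforms at each. We use the method of moments as in Billingsley \cite{Bil}. Constants in this section may depend on all the fixed data.

\begin{prop}\label{prop:order}
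Let $(L_v)_{v\in V}$ be a fixed admissible system of pairwise non-proportional linear forms with positive coefficients. For each $v$ let $\mc G_v$ be a set of non-CM newforms, no two of which are twists of each other. List the pairs $(v,f)$ with $f\in\mc G_v$ in any order, and fix $K\geq1$. Then, for a set of $s$ of positive lower density, the numbers $|\lambda_f(L_v(s))|$ are non-zero and each exceeds $K$ times its predecessor.
\end{prop}

\begin{proof}
Let $z_0$ be large, exceeding $N$, $|V|$, and the absolute values of all coefficients and pairwise resultants of the $L_v$. For a function $\Phi$ on $[-2,2]$, let $\|\Phi\|$ be the sum of its supremum norm and its total variation. Theorem \ref{thm:ST} a) and partial summation give
\begin{equation}\label{eq:BV}
\sum_{z_0<p\leq y}\frac1p\Big(\Phi(\lambda_f(p))-\int\Phi\,d\mu_{ST}\Big)\ll\|\Phi\|(\log z_0)^{-1/3}.
\end{equation}

Fix a class modulo $\prod_{p\leq z_0}p$ on which no $L_v$ has a prime factor up to $z_0$. Choose $s\leq X$ uniformly from this class, and let $X\to\infty$. Put
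$$\mc L:=\log\log X,\qquad y:=X^{\mc L^{-1/4}},\qquad h_f(p):=\log\max(|\lambda_f(p)|,\mc L^{-2}).$$
For $r$ free of primes up to $z_0$, we have $\mb P(r\mid L_v(s))=1/r+O_{z_0}(1/X)$. Only $O(X/\log X)$ primes can divide the values $L_v(s)$. Consider the event that some $L_v(s)$ is not squarefree, or has a prime factor with $|\lambda_f(p)|<\mc L^{-2}$ for some $f\in\mc G_v$. By \eqref{eq:BV}, its probability is $O((\log z_0)^{-1/3})+o(1)$. Each $L_v(s)$ has $O(\mc L^{1/4})$ prime factors above $y$. So outside this event
\begin{equation}\label{eq:trunc}
\log|\lambda_f(L_v(s))|=\sum_{\substack{z_0<p\leq y\\p\mid L_v(s)}}h_f(p)+o(\sqrt{\mc L}).
\end{equation}

We compare the sums in \eqref{eq:trunc} with a model in which the primes are independent. In it, each $p\in(z_0,y]$ is assigned to at most one $v$, and to each $v$ with probability $1/p$. By the Chinese remainder theorem and $y=X^{o(1)}$, every fixed mixed moment agrees with that of the model up to $X^{-1+o(1)}$.

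Put $\mu_i:=\int(\log|t|)^i\,d\mu_{ST}$. By \eqref{eq:BV}, each sum in the model has mean $\mu_1\mc L+o(\sqrt{\mc L})$ and variance $(\mu_2+o(1))\mc L$. Sums with different $v$ have covariance $O((\log\mc L)^2)$. Sums with the same $v$ and different $f$ have covariance $(\mu_1^2+o(1))\mc L$. To see this, replace $\mc L^{-2}$ by a fixed $\delta>0$ in the definition of $h_f$, and apply Theorem \ref{thm:ST} c). By Cauchy--Schwarz and \eqref{eq:BV}, the error caused by this replacement, divided by $\mc L$, has an upper limit that tends to zero with $\delta$. Finally, the cumulants of order $i\geq3$ are $O_i(\mc L(\log\mc L)^i)=o(\mc L^{i/2})$.

Subtract $\mu_1\mc L$ from the sums in \eqref{eq:trunc} and divide by $\sqrt{\mc L}$. By the method of moments, the resulting vector converges in law to a centred Gaussian vector that does not depend on $z_0$. It is non-degenerate, since $\mu_2>\mu_1^2$. With some probability $\pi_0>0$, its coordinates therefore appear in the prescribed order with all gaps greater than $1$. Fix $z_0$ so large that the exceptional event has probability below $\pi_0/2$ for large $X$. The proposition now follows from \eqref{eq:trunc}.
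\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:density} and \ref{thm:unsigned}}\label{sec:deduc}

If $n\geq mH$, the factors $(n+a_j)^{(m-1)/2}$ differ from one another by a factor less than $2$. To order the $|b_j(n+a_j)|$, it is therefore enough to make each $|\lambda_j(n+a_j)|$ non-zero and at least twice the preceding one.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take
$$T:=\lceil\exp(2C_0(k+\log H)\log\log H)\rceil,\qquad\eta:=(\log T)^3,\qquad y_j:=\eps_je^{3j\eta}.$$
Then \eqref{eq:T} holds and $3k\eta\leq T$. If $C$ is large enough, $S\geq T^{20}$. Proposition \ref{prop:approx} gives an $n$ in the required interval for which the numbers $\eps_j\lambda_j(n+a_j)$ are positive, with successive ratios at least $e^\eta\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Clearly (iii) implies (i). By Lemma \ref{lem:decomp}, $\lambda_j(n)=\lambda_j^\circ(n)$ whenever some prime $p\equiv-1\pmod{8N}$ divides $n$ exactly once. Such $n$ have density one, so (i) implies (ii).

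Assume (ii). After a translation we may suppose that $\mbf a$ is regular. Take $T$ and $\eta$ as in the last proof, put $y_j:=\eps_j$, and carry out Parts 1--4 of Section \ref{sec:main} with the fixed value $x=q^{T^{20}}$. This gives fixed linear forms $n_w(s)$ and $L_v(s)$.

By \eqref{eq:decomp} and \eqref{eq:u}, $\lambda_j(n_w(s)+a_j)$ is a fixed linear combination of the numbers $\lambda_f(L_v(s))$, where $v=v_j(w)$. The coefficient for $f=f_j$ is non-zero. Those for CM forms vanish, because of the factor $g_v$.

Apply Proposition \ref{prop:order}, taking for $\mc G_v$ the non-CM forms in $\mc E_j\cup\{f_j\}$. List first all pairs $(v,f)$ with $f\neq f_j$, and then the pairs $(v,f_j)$ in order of increasing $j$. With $K$ large, we obtain a set of $s$ of positive lower density on which, for every $w$:
\begin{itemize}
\item $\lambda_j(n_w+a_j)$ is non-zero and has the sign of \eqref{eq:key};
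\item the successive ratios of the $|\lambda_j(n_w+a_j)|$ are at least $2$.
\end{itemize}
For such an $s$, let $\psi(v)\in\{-1,+1\}\subseteq\Gamma$ be the sign of $\beta_v\lambda_{f_j}(L_v(s))$. By \eqref{eq:guess} and \eqref{eq:key}, some $n_w(s)$ lies in $\mc S_{\mbf a}(\mbf\eps)$. Now $n_w(s)\ll s$, and any integer equals $n_w(s)$ for at most $Z$ pairs $(w,s)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unsigned}]
Put $T:=\lceil(\log x)^{1/4}(\log_2x)^{-3}\rceil$ and $H:=T$, and keep the notation $\ell,B,P,W$. There are only $O(1)$ distinct $f_j$, so Section \ref{sec:sieve} applies. Use Lemma \ref{lem:adjust} with $A=6TB$ and with $y$ a large fixed power of $qT$. It gives pairwise coprime $g_1,\ldots,g_k$ with $|c_j\lambda_{f_j}(g_j)|\approx_1e^{5jB}$. The conditions
$$W\mid n,\qquad n+a_j\equiv g_j\pmod{g_j^2}\quad(1\leq j\leq k)$$
define a class modulo $Q:=W\prod_jg_j^2$, and $\log Q\ll T^2\ell^4$. Write $n=n_0+Qs$, with $x-Q<n_0\leq x$ and $1\leq s\leq X:=x/Q$. Then $n\in[x,2x]$ and $n+a_j=a_jg_jL_j(s)$. The forms $L_j$ take values coprime to $Q$, so they are admissible.

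For large $x$ we have $(\log X)/(T\ell)^2\geq T^2\ell^{10}$, which exceeds both $\log P$ and $\log(3Q)$. Choose $s$ by Proposition \ref{prop:sieve}. In \eqref{eq:decomp} with $u=g_jL_j(s)$, the first term satisfies $|c_j\lambda_{f_j}(u)|\approx_{B+1}e^{5jB}$. The others contribute $O(T2^{41\ell}e^{-A})=o(1)$. The successive ratios of the $|\lambda_j(n+a_j)|$ are therefore at least $2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tau}]
As $\tau(a_j)$ is a non-zero integer, we have $|\lambda_j(a_j)|\geq H^{-11/2}\geq e^{-H}$ whenever $H\geq\max(16,a_1,\ldots,a_k)$. Part b) follows from Theorems \ref{thm:main} and \ref{thm:density}. For part a), take $H:=(\log_2x)^2$. Then
$$\log S\ll(k+\log_3x)\log_4x,$$
so that $12^S\leq x$ if $c$ is small enough, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
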